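\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Spine}{\mathtt{Spine}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\lcs}{lcs}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dfc}{def}

\title{A Scalable $(5/4+\eps)$-Approximation for\\ Weighted Ulam Rank Aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $m$ rankings of $n$ candidates, the Ulam median problem asks for a ranking whose total Ulam distance to them is as small as possible. The best known approximation factors are $1.968$ in polynomial time and $2-7\cdot10^{-6}$ in a constant number of rounds of Massively Parallel Computation (MPC). Both are due to Carmel, Das and Nguyen.

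We improve both factors to $5/4+\eps$, for every constant $\eps>0$ and also in the presence of element weights. The MPC algorithm takes a constant number of rounds, uses $O(n^\delta)$ memory per machine for any constant $\delta>0$, and uses $\widetilde O(n)$ total space. The main tool is a structural lemma: the alignments of a constant number of rankings are described, up to a small error, by an AND/OR formula of constant depth. The lemma lets us replace the input by a sample of constant size and solve the sample by rounding a linear program.

We also prove that it is NP-hard to approximate the Ulam median within $17/16-\eps$. The previous bound was $35/34-\eps$.
\end{abstract}

\section{Introduction}

Rank aggregation summarizes many conflicting orderings of the same candidates by a single ordering. The task is basic to voting, web search and the analysis of ranked data, and its difficulty depends on how disagreement is measured. The Ulam distance counts the candidates that have to be moved to turn one ranking into another, so a badly misplaced candidate is charged only once. Up to a factor of two, it is the insertion--deletion distance between strings without repeated symbols. In the element-weighted version, moving a candidate costs its weight.

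The best input ranking is a $2$-approximate median in every metric. For the Ulam metric, Chakraborty, Das and Krauthgamer were the first to go below $2$~\cite{CDK21}, and they later reached $1.999$~\cite{CDK23}; see also~\cite{JKY25}. Carmel, Das and Nguyen~\cite{CDN26} obtained $1.968$, with weights, and this is the best factor known. More is known when $m$ is fixed. Dynamic programming in time $O(2^{m+1}n^{m+1})$ gives $3/2$~\cite{CDK21}, and a sharper analysis gives a factor below $3/2$ that depends on $m$ and equals $5/4$ for $m=4$~\cite{ACC26}. On the negative side, the problem is NP-hard~\cite{FGHK25}. Azgor et al.~\cite{ACC26} recently showed that it is NP-hard to approximate within $35/34-\eps$, already for four inputs.

When a single ranking is too long for one machine, a natural setting is the Massively Parallel Computation (MPC) model~\cite{KSV10,GSZ11}. The main theorem of~\cite{CDN26} gives a constant-round MPC algorithm for the unweighted Ulam median with factor about $2-7\cdot 10^{-6}$. For a constant $\gamma\in(0,1/8)$, it uses $\widetilde O(n^{1-\gamma})$ memory per machine and $\widetilde O(n^{1+6\gamma})$ total space. In this paper we improve the factor and both memory bounds.

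\subsection{Problem formulation and preliminaries}

\paragraph{Ulam distance.}
Each symbol $a\in[n]$ has a positive integer weight $w(a)$, and $W=w([n])$. We view permutations as strings and write $\lcs(x,y)$ for the largest weight of a common subsequence of $x$ and $y$. A string is \emph{simple} if no symbol repeats. For a simple string $y$ and a permutation $\pi$, let
\[
\dist(y,\pi)=W-\lcs(y,\pi).
\]
On permutations this is the element-weighted Ulam metric. For a multiset $P$ of permutations, $\cost(y,P)$ is the average of $\dist(y,\pi)$ over $\pi\in P$. The input is a multiset $P$ of size $m$. We fix a permutation $x^*$ of least cost and put $\opt=\cost(x^*,P)$. Appending the missing symbols to a simple string does not increase its cost, so it is enough to find a good simple string. All samples from $P$ are uniform and independent.

\paragraph{MPC model.}
Each machine holds $O(n^\delta)$ words of $O(\log n)$ bits. In one round it computes locally, and then sends and receives $O(n^\delta)$ words. As in~\cite{CDN26}, the algorithm fetches $O(\log n)$ random permutations from the stored input, and the total space does not count the stored input. Sorting, prefix sums and prefix minima, predecessor search, and aggregation by key take $O(1)$ rounds and linear total space~\cite{GSZ11}.

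\subsection{Our contribution}

Our main result is the following.

\begin{theorem}\label{thm:mpc}
For all constants $\eps,\delta>0$ there is a polynomial-time MPC algorithm that, given $m$ permutations of $[n]$ and element weights bounded by $n^{O(1)}$, finds with high probability a $(5/4+\eps)$-approximate median under the element-weighted Ulam distance. It uses $O(1)$ rounds, $O(n^\delta)$ memory per machine and $\widetilde O(n)$ total space.
\end{theorem}

The factor is new for sequential algorithms as well, and there the weights need not be bounded.

\begin{theorem}\label{thm:offline}
For every $\eps>0$, a $(5/4+\eps)$-approximate median under the element-weighted Ulam distance can be found with high probability in polynomial time. The exponent of the polynomial does not depend on $\eps$.
\end{theorem}

We complement the algorithms with a stronger hardness result.

\begin{theorem}\label{thm:hard}
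For every $\eps>0$ it is NP-hard to approximate the unweighted Ulam median within $17/16-\eps$. This holds for a constant number of inputs, depending only on $\eps$.
\end{theorem}

By the approximation-preserving reduction in~\cite{ACC26}, Theorem~\ref{thm:hard} extends to the Ulam center problem.

The best polynomial-time factor for the median was known to lie in $[35/34,\,1.968]$, and now lies in $[17/16,\,5/4]$ (assuming that NP has no randomized polynomial-time algorithms). We do not determine its exact value. The constants hidden in Theorems~\ref{thm:mpc} and~\ref{thm:offline} grow very quickly with $1/\eps$, and we make no attempt to optimize them.

\subsection{Technical overview}

\paragraph{Formulas for alignments.}
A median, together with its matchings to $d$ strings, is a sequence of \emph{columns}. Each column records a symbol and the strings in which it is matched. We show that all such sequences are approximately generated by one formula of constant depth. Its nodes either concatenate arbitrarily many parts or choose one of constantly many alternatives. The proof covers the columns by a few chains and then cuts them into layers in the manner of Baker~\cite{Baker94}. A second step sets aside the symbols on which the strings agree, which makes the error proportional to $\opt$ instead of $W$.

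\paragraph{Reduction to a constant number of inputs.}
Like~\cite{CDK23,CDN26}, we work with constantly many random inputs. Those papers bound the distance from a median of the sample to $x^*$ and then apply the triangle inequality. We instead show that the cost on a sample predicts the cost on $P$. Such statements are known for metrics that embed in $\ell_1$~\cite{CK25}.

From a first sample we build a string $Z$, with repeated symbols, that contains a nearly optimal median as a subsequence. We then prove that a second sample of constant size estimates the costs of all the relevant subsequences of $Z$ at once. This proof adapts the multiplicative weights mechanism of Hardt and Rothblum~\cite{HR10} and the description-length arguments of adaptive data analysis~\cite{DFH15}. Every position of $Z$ runs its own learner, and queries are answered from long intervals to short ones.

\paragraph{Rounding.}
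On the second sample, the remaining difficulty is that a symbol may be selected several times but can be used only once. This is a coverage problem on a formula. We round a linear program from the root down, as Garg, Konjevod and Ravi do for group Steiner trees~\cite{GKR00}. The program has a constraint for every subtree, in the spirit of~\cite{FKK14}. The worst case is a symbol with two possible columns, each matched in half of the inputs. It is covered with probability $3/4$, as in the rounding for MAX 2SAT~\cite{GW94}, so its cost rises from $1/2$ to $5/8$.

\paragraph{MPC implementation.}
We build the formula in constantly many levels. On each level a coarse version of the instance fits on one machine. Related window decompositions appear in~\cite{IMS17,HSS19,CDN26}. The linear program is solved by constantly many gradient steps.

\paragraph{Hardness.}
As in~\cite{ACC26}, we start from H\aa stad's theorem~\cite{Hastad01} and use the order of the positive and negative occurrences of a variable to force a truth value. With only two orders, the losing occurrences are still matched in one of them. We use many orders that interleave the two signs at different scales, similar to the lexicographic constructions in~\cite{BZ16}. This removes the partial credit.

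\paragraph{Organization.}
Section~\ref{sec:framework} develops the formulas. Section~\ref{sec:algorithm} describes the algorithm and derives Theorem~\ref{thm:offline} from three lemmas, which are proved in Section~\ref{sec:analysis}. Section~\ref{sec:mpc} proves Theorem~\ref{thm:mpc}, and Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}.

\section{General Framework}\label{sec:framework}

\paragraph{Columns and alignments.}
A $d$-dimensional \emph{column} $v$ has a weight $w(v)>0$, a nonempty \emph{support} $J(v)\subseteq[d]$, and a closed interval $v_j\subset\mathbb R$ for each $j\in J(v)$. Except in Section~\ref{sec:mpc}, each $v_j$ is a single point, which stands for a position in the $j$-th string.

Write $u\prec v$ if $u_j$ lies strictly to the left of $v_j$ for every $j\in J(u)\cap J(v)$. Note that $v\not\prec v$, and that columns with disjoint supports are related in both directions. Write $u\preceq v$ if $u=v$, or if $u\prec v$ and $J(u)=J(v)$. Then
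\begin{equation}\label{eq:mono}
u'\preceq u\prec v\preceq v'\quad\Longrightarrow\quad u'\prec v'.
\end{equation}
An \emph{alignment} is a sequence of columns in which $u\prec v$ whenever $u$ comes before $v$. A \emph{stretch} is a contiguous part of an alignment.

\paragraph{Formulas.}
A \emph{formula} is an ordered rooted tree with three kinds of nodes. A \emph{leaf} is labelled by a column. A \emph{series node} has any number of children, possibly none. A \emph{choice node} has at least one child.

Starting at the root, keep all children of each kept series node and one child of each kept choice node. The kept leaves, read from left to right, form a \emph{selection}. A formula is \emph{sound} if every selection is an alignment. It is \emph{$h$-bounded} if its depth is at most $h$ and each choice node has at most $h$ children.

In a sound formula, no column appears below two children of the same series node. Hence a column labels at most $h^h$ leaves of a sound $h$-bounded formula. To \emph{delete} a leaf means to replace it by a childless series node.

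\begin{lemma}\label{lem:formula}
For all $d$ and $\eta\in(0,1)$ there is an $h$ with the following property. Given a finite set $V$ of $d$-dimensional columns, one can compute a sound $h$-bounded formula such that, for every alignment $X$ in $V$, some selection contains all columns of $X$ except a set of weight at most $\eta\,w(V)$. The computation takes time $O_{d,\eta}(|V|^{O(1)})$ and space $O_{d,\eta}(|V|)$.
\end{lemma}

\begin{proof}
\textbf{Lanes.}
A \emph{lane} is a set of columns that is totally ordered by $\preceq$. A heaviest lane can be found by dynamic programming. Repeatedly extract a heaviest lane from $V$, as long as it weighs more than $2^{-d-1}\eta\,w(V)$. This yields at most $L_0=\lceil2^{d+1}/\eta\rceil$ lanes. An alignment is a union of at most $2^d$ lanes, one for each support. So its columns outside the extracted lanes weigh at most $\eta\,w(V)/2$, and we ignore them.

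Put $q=\lceil4L_0/\eta\rceil$. It suffices to prove the following by induction on $L$. If $U$ is partitioned into at most $L$ lanes, then $U$ has a sound formula, bounded in terms of $L$ and $q$, that loses weight at most $2L\,w(U)/q$ from any alignment in $U$. For $L\le1$, a series node lists the lane. Suppose that there are $L\ge2$ lanes.

\textbf{Layers.}
Let $T_0=\emptyset$. Obtain $T_s^+$ from $T_s$ by adding, from each lane, the first column outside $T_s$ if there is one. Put
\[
T_{s+1}=\{v\in U:\ u\not\prec v\text{ for some }u\in T_s^+\}.
\]
This set contains $T_s^+$, and by~\eqref{eq:mono} it meets each lane in a prefix. The sets $T_{s+1}\setminus T_s$ are the \emph{layers}, and they partition $U$.

Discard the layers whose indices lie in the lightest residue class modulo $q$. This loses at most $w(U)/q$. The other layers form \emph{groups} of at most $q-1$ consecutive layers. If $u$ lies in an earlier group than $v$, then $u\in T_s$ and $v\notin T_{s+1}$ for some $s$, so $u\prec v$. The root of the formula is a series node with one child for each group.

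Let $X$ be an alignment inside a group $G$. Call a stretch \emph{complete} if it meets all $L$ lanes. Suppose that a complete stretch avoids $T_s$. Then every $u\in T_s^+$ satisfies $u\preceq u'$ for some $u'$ in the stretch. By~\eqref{eq:mono}, all columns of $X$ after the stretch avoid $T_{s+1}$. Hence $X$ has at most $q-1$ disjoint complete stretches.

Cut $X$ greedily into minimal complete stretches and an incomplete remainder, and split off the last column of each complete stretch. This writes $X$ as a concatenation of at most $2q$ stretches $X_1,X_2,\dots$, each of which misses a lane.

\textbf{Choices.}
Cut each lane of $G$ greedily into contiguous \emph{pieces}, each of which is a single column or weighs at most $w(G)/(4Lq^2)$. Two consecutive pieces together exceed this weight, so there are at most $8Lq^2+L$ pieces. An \emph{option} is a sequence $(U_1,\dots,U_{2q})$ of possibly empty unions of pieces such that
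\begin{itemize}
\item each $U_i$ misses a lane, and
\item $u\prec v$ whenever $u\in U_i$, $v\in U_{i'}$ and $i<i'$.
\end{itemize}
In particular the $U_i$ are disjoint. The node for $G$ is a choice node over all options, whose number is bounded in terms of $L$ and $q$. Each option is a series node whose children are the formulas for $U_1,\dots,U_{2q}$ given by induction. The resulting formula is sound.

Given $X$, let $U_i$ be the union of the pieces that lie, within their lane, between the first and the last column of $X_i$ in that lane (inclusive). By~\eqref{eq:mono} these sets form an option. The columns of $X_i$ outside $U_i$ lie in at most $2L$ pieces, none of which is a single column. Over all $i$, they weigh at most $2q\cdot2L\cdot w(G)/(4Lq^2)=w(G)/q$. The induction loses at most $2(L-1)w(G)/q$ more. Summing over the groups and adding the discarded layers gives $2L\,w(U)/q$.

The recursion has bounded depth and enlarges the total size by a bounded factor on each level. This gives the time and space bounds.
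\end{proof}

We next make the error relative to the amount of disagreement. Let $U$ be a finite family of weighted points in $\mathbb R^d$, called \emph{items}. An item $u$ and a nonempty set $J\subseteq[d]$ define a column $(u,J)$ of weight $w(u)$, with coordinates $u_j$ for $j\in J$. The column is \emph{full} if $J=[d]$.

A \emph{spine} is a set $K\subseteq U$ that can be listed in strictly increasing order in all coordinates at once, and such that no other item agrees with an item of $K$ in any coordinate. For an alignment $X$, its \emph{deficit} $\dfc(X)$ is the total weight of the items whose full column is not in $X$.

\begin{lemma}\label{lem:relative}
For all $d$ and $\eta\in(0,1)$ there is an $h$ with the following property. Given $U$ and a spine $K$, put $\Delta=w(U\setminus K)$. In time $O_{d,\eta}(|U|^{O(1)})$ one can compute a \emph{core} $C\subseteq K$ with $w(U\setminus C)\le h\Delta$, and a sound $h$-bounded formula, such that the following hold.
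\begin{enumerate}
\item[(a)] The root is a series node. Each $c\in C$ occurs in exactly one leaf. This leaf is a child of the root and carries the full column of $c$.
\item[(b)] Let $X$ be an alignment that uses each item at most once. Then some selection contains all columns of $X$ with items outside $C$, except a set of weight at most $\eta(\Delta+\dfc(X))$.
\end{enumerate}
\end{lemma}

\begin{proof}
List $K$ as $c_1,\dots,c_s$, and number the \emph{gaps} around these items $0,\dots,s$. For each $u\notin K$ and $j\in[d]$, put mass $w(u)$ on the gap that contains $u_j$ in coordinate $j$. The total mass is $d\Delta$. A range of gaps $[g,g']$ with $g<g'$ \emph{contains} the items $c_{g+1},\dots,c_{g'}$. It is \emph{heavy} if its mass is at least $\eta$ times the weight of these items. Let $C$ consist of the items of $K$ that are in no heavy range.

In a minimal family of heavy ranges covering $K\setminus C$, each item is in at most two ranges. So each gap is in at most four. It follows that $w(U\setminus C)\le(1+4d/\eta)\Delta$.

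The core cuts every coordinate axis into $|C|+1$ \emph{regions}, numbered in order. A column of an item outside $C$ is \emph{local} if all its coordinates lie in regions with the same number. Apply Lemma~\ref{lem:formula} separately to the local columns of each region, with accuracy $2^{-d}\eta/(1+4d/\eta)$. The root lists the resulting formulas alternately with the full columns of the core. This formula is sound and satisfies (a). Of the local columns of $X$, it loses weight at most $\eta\Delta$.

It remains to bound the nonlocal columns of $X$, whose items lie outside $K$. Cut the sequence of gaps at each item of $K$ whose full column is in $X$. The resulting ranges contain items of total weight at most $\dfc(X)$. Any other column of $X$ lies on one side of each such full column, so all its coordinates fall in a single range. If the column is nonlocal, then that range contains a core item and is therefore not heavy. The weight of the column is part of the mass of the range. Hence the nonlocal columns weigh at most $\eta\dfc(X)$.
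\end{proof}

\section{A \texorpdfstring{$(5/4+\eps)$}{(5/4+eps)}-Approximation for Rank Aggregation under the Ulam Metric}\label{sec:algorithm}

The algorithm has parameters $r,\eta_1,k,\eta_2$, which are chosen in this order as functions of $\eps\in(0,1/10)$. It uses a deterministic subroutine $\Spine(\rho;\pi_1,\dots,\pi_s)$. The subroutine returns a common subsequence of all its arguments whose missing symbols weigh at most $41\sum_i\dist(\rho,\pi_i)$. Sequentially, it intersects optimal common subsequences of $\rho$ with each $\pi_i$. The factor $41$ leaves room for the parallel version.

\subsection{Description of the algorithm}

\paragraph{Step 1: Superstring Construction.}
Sample $\rho_1,\dots,\rho_r$ from $P$. Regard each symbol as the item in $\mathbb R^r$ given by its positions in these permutations. Apply Lemma~\ref{lem:relative} with the spine $\Spine(\rho_1;\rho_2,\dots,\rho_r)$ and accuracy $\eta_1$. Let $C$ be the core, and let $Z$ be the string of the symbols at all the leaves, from left to right.

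Each core symbol occurs once in $Z$, and we identify it with its position. The core is a subsequence of $\rho_1$. Give each position of $Z$ the weight of its symbol, and let $\mu$ be the total weight of the positions outside $C$. Each symbol has fewer than $2^r$ columns, and each column labels boundedly many leaves. Therefore
\begin{equation}\label{eq:mu}
\mu\le h_1\sum_{j=1}^r\dist(\rho_1,\rho_j)
\end{equation}
for a constant $h_1$ that depends only on $r$ and $\eta_1$.

A \emph{candidate} is a set of positions of $Z$ that contains $C$ and spells a simple string. We identify a candidate with that string.

\paragraph{Step 2: Sample Formula.}
Take a fresh sample $Q=(\sigma_1,\dots,\sigma_k)$ from $P$. Regard a position $z$ of $Z$ with symbol $a$ as the item
\[
\bigl(\sigma_1^{-1}(a),\dots,\sigma_k^{-1}(a),z\bigr)\in\mathbb R^{k+1}.
\]
The set $C\cap\Spine(\rho_1;\sigma_1,\dots,\sigma_k)$ is a spine, and the weight $\Delta'$ of the items outside it satisfies
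\begin{equation}\label{eq:delta}
\Delta'\le\mu+41\sum_{i=1}^k\dist(\rho_1,\sigma_i).
\end{equation}
Apply Lemma~\ref{lem:relative} with accuracy $\eta_2$, and delete the leaves whose support does not contain $k+1$. A remaining leaf $\ell$ with support $J$ has \emph{value} $s_\ell=|J\cap[k]|/k$.

Two leaves with the same symbol have equal coordinates in $[k]$. If they are in the same selection, their supports are therefore disjoint within $[k]$. Consequently,
\begin{equation}\label{eq:capacity}
\text{in every selection, the values of the leaves of any one symbol sum to at most }1.
\end{equation}

\paragraph{Step 3: Rounding.}
A \emph{flow} assigns a number $\varphi_\nu\ge0$ to each node $\nu$ of this formula. The root gets $1$, each child of a series node $\nu$ gets $\varphi_\nu$, and the numbers at the children of a choice node $\nu$ sum to $\varphi_\nu$.

For a symbol $a$, let $R_a(\varphi)$ be the maximum of $\sum_\ell s_\ell\psi_\ell$ over nonnegative numbers $\psi_\ell$, indexed by the leaves of $a$, subject to
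\begin{equation}\label{eq:lp}
\sum_{\ell\text{ in the subtree of }\nu}\psi_\ell\le\varphi_\nu\qquad\text{for every node }\nu.
\end{equation}
Put $\LP(\varphi)=\sum_{a\in[n]}w(a)\,(1-R_a(\varphi))$. Minimizing $\LP$ is a linear program. Find a flow $\varphi$ whose value is within $\eta_2\Delta'$ of the minimum.

Draw a selection from the root down: a kept choice node $\nu$ picks its child $\nu'$ with probability $\varphi_{\nu'}/\varphi_\nu$, independently of the other choices. For each symbol that occurs in the selection, retain one leaf of largest value. Let $y$ consist of the positions of the retained leaves together with $C$. Then $y$ is a candidate.

\paragraph{Step 4: Post-processing.}
Append the missing symbols to $y$ and output the resulting permutation.

\subsection{The approximation guarantee}

The analysis rests on three lemmas. The first says that $Z$ contains a good median.

\begin{lemma}\label{lem:super}
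The parameters $r$ and $\eta_1$ can be chosen, depending only on $\eps$, so that
\[
\E\Bigl[\min_{y\text{ a candidate}}\cost(y,P)\Bigr]\le(1+\eps)\opt .
\]
\end{lemma}

The second says that candidates cannot overfit the sample $Q$.

\begin{lemma}\label{lem:general}
For every $\eta\in(0,1)$ there is a $k$, depending only on $\eta$, such that for every outcome of Step 1,
\[
\E_Q\Bigl[\max_{y\text{ a candidate}}\bigl(\cost(y,P)-\cost(y,Q)\bigr)\Bigr]\le\eta\,\bigl(\mu+\cost(\rho_1,P)\bigr).
\]
\end{lemma}

The third is the only place where we lose more than a factor of $1+O(\eps)$.

\begin{lemma}\label{lem:round}
For every flow $\varphi$, the candidate $y$ drawn in Step 3 satisfies $\E[\cost(y,Q)]\le\frac54\LP(\varphi)$.
\end{lemma}

\begin{proposition}\label{prop:expect}
For suitable parameters, the output has expected cost at most $(5/4+4\eps)\opt$.
\end{proposition}

\begin{proof}
Choose $r$ and $\eta_1$ by Lemma~\ref{lem:super}. Two independent samples from $P$ are at expected distance at most $2\opt$. Hence $\E[\cost(\rho_1,P)]\le2\opt$, and by~\eqref{eq:mu} we have $\E[\mu]\le\kappa\,\opt$ with $\kappa=2rh_1$. Choose $k$ by Lemma~\ref{lem:general} with $\eta=\eps/(\kappa+2)$. The candidate $y$ from Step 3 then satisfies
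\begin{equation}\label{eq:transfer}
\E[\cost(y,P)]\le\E[\cost(y,Q)]+\eps\,\opt.
\end{equation}

Let $y^*$ be a candidate of least cost on $P$. It does not depend on $Q$, so $\E[\cost(y^*,Q)]\le(1+\eps)\opt$. Fix an optimal common subsequence of $y^*$ with each $\sigma_i$. Turn each position of $y^*$ into a column whose support consists of $k+1$ and the indices $i$ for which the position is matched in $\sigma_i$. These columns form an alignment $X$ with
\[
\dfc(X)\le\mu+k\cost(y^*,Q).
\]
The sum of weight times value over the columns of $X$ is $W-\cost(y^*,Q)$.

Take the selection given by Lemma~\ref{lem:relative}(b), and the $0/1$ flow that marks its kept nodes. The core leaves of this formula have value $1$, and $X$ uses each symbol at most once. So this flow has $\LP$ value at most $\cost(y^*,Q)+\eta_2(\Delta'+\dfc(X))$. The flow found in Step 3 therefore satisfies
\[
\LP(\varphi)\le\cost(y^*,Q)+\eta_2\bigl(2\Delta'+\dfc(X)\bigr).
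\]
By~\eqref{eq:delta}, $\E[2\Delta'+\dfc(X)]\le(3\kappa+166k)\opt$. With $\eta_2=\eps/(3\kappa+166k)$ we get $\E[\LP(\varphi)]\le(1+2\eps)\opt$. Lemma~\ref{lem:round} and~\eqref{eq:transfer} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:offline}]
Both formulas have size $O_\eps(n)$ and are computed in time $O_\eps(n^{O(1)})$. The linear program is solved exactly. By Markov's inequality, one run has cost at most $(5/4+5\eps)\opt$ with probability $\Omega(\eps)$. Return the best of $O(\eps^{-1}\log n)$ runs, and rescale $\eps$.
\end{proof}

\section{Analysis of the Algorithm}\label{sec:analysis}

\subsection{Analysis of the Superstring Construction step}

The formula of Step 1 preserves the order of two symbols only if they are matched in a common sampled permutation. A leave-one-out argument shows that this is almost enough for a fresh permutation as well.

\begin{proof}[Proof of Lemma~\ref{lem:super}]
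Let $t=\lceil20/\eps\rceil$ and $r=t^2$. Fix an optimal common subsequence of $x^*$ with every input. Sample $r+1$ inputs $\rho_0,\dots,\rho_r$, and let $A_j$ be the set of symbols in the fixed subsequence for $\rho_j$. Put
\[
\Lambda=\sum_{j=0}^r\bigl(W-w(A_j)\bigr),\qquad S(a)=\{j:a\in A_j\}.
\]
Then $\E[\Lambda]=(r+1)\opt$, and any two of the $\rho_j$ are at distance at most $\Lambda$.

\textbf{Leaving one input out.}
For each $j$, run Step 1 on the $r$ samples other than $\rho_j$. List the nonempty columns $(a,S(a)\setminus\{j\})$ in the order of $x^*$. They form an alignment of deficit at most $\Lambda$, and the spine misses weight at most $41r\Lambda$. Lemma~\ref{lem:relative}(b) gives a selection that contains these columns for all non-core symbols outside a set $D_j$, where $w(D_j)\le42r\eta_1\Lambda$.

Let $y_j$ be the candidate formed by the selected leaves that carry these columns, together with the core leaves. It can be defined without reference to $\rho_j$. Hence $\E[\dist(y_j,\rho_j)]=\E[\cost(y_j,P)]$, which is at least the expectation that we want to bound. Put $D=\bigcup_jD_j$. Since a selection is an alignment,
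\begin{equation}\label{eq:order}
\text{for all }i\ne j,\text{ the symbols of }A_i\setminus D\text{ occur in }y_j\text{ in the order of }x^*.
\end{equation}

\textbf{Inverted pairs.}
Call a symbol $a$ \emph{weak} if $|S(a)|\le(r+2)/2$, and \emph{rare} if $|S(a)|\le t$. Rare symbols are weak. A weak symbol is missing from at least $r/2$ of the sets $A_j$, so the weak symbols weigh at most $2\Lambda/r$ in total.

Obtain $A_j'$ from $A_j$ by removing $D$ and the rare symbols. Over all $j$, this removes weight at most $(r+1)w(D)+2\Lambda/t$. Each symbol of $A_j'$ lies in some $A_i$ with $i\ne j$, and thus occurs in $y_j$.

Call a pair $a,b\in A_j'$ \emph{$j$-inverted} if $y_j$ and $x^*$ order it differently. By~\eqref{eq:order}, such a pair has $S(a)\cap S(b)=\{j\}$. Hence $|S(a)|+|S(b)|\le r+2$, and one of $a,b$ is weak. If we delete from $A_j'$ every weak symbol that is in a $j$-inverted pair, we are left with a common subsequence of $y_j$ and $\rho_j$.

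\textbf{Counting the deletions.}
Fix $a$. Let $I$ be the set of indices $j$ for which $a$ forms a $j$-inverted pair with some $b_j$ that follows $a$ in $x^*$. The symbols $b_j$ are distinct, because $S(a)\cap S(b_j)=\{j\}$.

Let $j,j'\in I$, with $b_j$ before $b_{j'}$ in $x^*$, and suppose that some $i\ne j'$ lies in $S(b_j)\cap S(b_{j'})$. Applying~\eqref{eq:order} to $A_j$ and to $A_i$, we see that $y_{j'}$ has $a$ before $b_j$ and $b_j$ before $b_{j'}$. This contradicts the choice of $b_{j'}$. Hence the sets $S(b_j)\setminus\{j\}$ for $j\in I$ are pairwise disjoint. Each has size at least $t$, so $|I|\le(r+1)/t\le2t$.

The same bound holds for partners that precede $a$. Thus each weak symbol is deleted for at most $4t$ indices $j$, and these deletions weigh at most $8\Lambda/t$. Altogether,
\[
\sum_{j=0}^r\dist(y_j,\rho_j)\le\Bigl(1+\frac{10}{t}+42r(r+1)^2\eta_1\Bigr)\Lambda .
\]
Set $\eta_1=\eps/(84r(r+1)^2)$, take expectations, and divide by $r+1$.
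\end{proof}

\subsection{Analysis of the sample}

We begin with a compression lemma. Suppose that each point of $[0,1)$ carries a label, and that we ask for averages over intervals. The lemma gives each point a short new label from which it can recover the averages for the intervals that contain it. All functions on $[0,1)$ below are piecewise constant, and all intervals are half-open.

\begin{lemma}\label{lem:compress}
For every $\beta\in(0,1)$ there is a constant $c(\beta)$ with the following property. Let $\Theta$ be a finite set. Consider finitely many \emph{queries} $q$, each with a nonempty interval $I_q\subseteq[0,1)$ and a function $H_q:I_q\times\Theta\to[0,1]$. Suppose that each point lies in at most $M$ of the intervals, where $M\ge1$. Then there are a set $\Theta'$ with
\[
\ln|\Theta'|\le c(\beta)\,(1+\ln|\Theta|)\,\ln(2M)
\]
and functions $D_q:I_q\times\Theta'\to[0,1]$ such that, for every $\theta:[0,1)\to\Theta$, some $\theta':[0,1)\to\Theta'$ satisfies
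\[
\sum_q\int_{I_q}\bigl|D_q(z,\theta'(z))-a_q\bigr|\,dz\le\beta M,
\qquad\text{where }a_q=\frac1{|I_q|}\int_{I_q}H_q(z,\theta(z))\,dz.
\]
\end{lemma}

\begin{proof}
\textbf{Nested intervals.}
We use the standard one-third shift. Consider the dyadic intervals of length at most $1$, and their translates by $1/3$, all intersected with $[0,1)$. Each of these two families is laminar. At scale $2^{-s}$ their endpoints are at least $2^{-s}/3$ apart, so an interval of length less than $2^{-s}/3$ lies inside a member of one of them. Thus each $I_q$ lies in a member $\hat I_q$ with $|\hat I_q|\le6|I_q|$; for $|I_q|\ge1/6$ take $[0,1)$. Extend $H_q$ by zero to $\hat I_q$.

We treat the two families separately and take the product of the two label sets. So assume that the $\hat I_q$ are laminar, and aim for error $\beta M/2$. Order the queries once and for all by nonincreasing $|\hat I_q|$, and put $\gamma=\beta/16$.

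\textbf{Learning the labels.}
Each point $z$ keeps a distribution $p_z$ on $\Theta$, initially uniform. Process the queries in order. The \emph{prediction} for $q$ is the average over $z\in\hat I_q$ of $\E_{\vartheta\sim p_z}H_q(z,\vartheta)$. The \emph{truth} is the average over $z\in\hat I_q$ of $H_q(z,\theta(z))$. While the two differ by more than $\gamma$, let $\xi$ be the sign of truth minus prediction, and update every $z\in\hat I_q$ by
\[
p_z(\vartheta)\ \propto\ p_z(\vartheta)\,e^{\xi\gamma H_q(z,\vartheta)} .
\]
By Hoeffding's lemma, an update changes $-\ln p_z(\theta(z))$ by at most
\[
-\xi\gamma\bigl(H_q(z,\theta(z))-\E_{\vartheta\sim p_z}H_q(z,\vartheta)\bigr)+\gamma^2/8 .
\]
So the potential $\int_0^1-\ln p_z(\theta(z))\,dz$ drops by at least $\gamma^2|\hat I_q|/2$. The potential starts at $\ln|\Theta|$ and is nonnegative. Hence a uniformly random point takes part in at most $2\gamma^{-2}\ln|\Theta|$ updates in expectation.

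\textbf{Decoding.}
The \emph{transcript} of $z$ lists the pairs $(q,\xi)$ of the updates in which $z$ takes part. Let $z\in\hat I_q$. Any query that comes no later than $q$ and whose interval meets $\hat I_q$ has an interval containing all of $\hat I_q$. So the transcript of $z$ determines the distributions at all points of $\hat I_q$ at the moment when $q$ is finished. In particular, it determines the final prediction for $q$. Let $D_q$ be this prediction multiplied by $|\hat I_q|/|I_q|$ and clipped to $[0,1]$. It is within $6\gamma$ of $a_q$.

Call $z$ \emph{exceptional} if its transcript is longer than $T=2\gamma^{-3}\ln|\Theta|$, or if $z$ lies in more than $6M/\gamma$ of the intervals $\hat I_q$. Since $\sum_q|\hat I_q|\le6M$, Markov's inequality shows that the exceptional points have measure at most $2\gamma$. Give them an arbitrary label.

Every other point is labelled by its transcript, in which a query is named by its rank among the queries with $z\in\hat I_q$. This takes at most $(1+12M/\gamma)^T$ labels. The total error is at most $6\gamma M+2\gamma M=\beta M/2$.
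\end{proof}

We apply this once for each level of a formula. Consider a formula whose leaves are labelled by positions of $Z$. Call it \emph{increasing} if every selection is a strictly increasing sequence of positions. For a node $\nu$ and a candidate $y$, let $\val_\nu(y)$ be the largest weight of the positions of $y$ in a selection of the subtree of $\nu$. Below, $\xi_1,\dots,\xi_k$ are independent uniform signs.

\begin{lemma}\label{lem:rademacher}
For all $h$ and $\eta>0$ there is a $k$, depending only on $h$ and $\eta$, such that any $k$ increasing $h$-bounded formulas, with roots $\nu_1,\dots,\nu_k$, satisfy
\[
\E_\xi\max_{y\text{ a candidate}}\ \sum_{i=1}^k\xi_i\bigl(\val_{\nu_i}(y)-\val_{\nu_i}(C)\bigr)\le\eta k\mu .
\]
\end{lemma}

\begin{proof}
The case $\mu=0$ is trivial, so scale the weights to make $\mu=1$. Lay out the positions outside $C$, in order, as intervals that tile $[0,1)$ and whose lengths are their weights. Core positions get empty intervals.

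Give each node $\nu$ a \emph{domain} $I_\nu$ that contains the intervals of the leaves in its subtree. A root gets $[0,1)$. The children of a choice node inherit its domain. The children of a series node split its domain into consecutive intervals, which is possible because the formula is increasing. Over all $k$ formulas, a point lies in the domains of at most $M=kh^h$ nodes of any given depth.

Put $g_\nu(y)=\val_\nu(y)-\val_\nu(C)$, so that $0\le g_\nu(y)\le|I_\nu|$. We ignore nodes with empty domain, and put $G_\nu(y)=g_\nu(y)/|I_\nu|$ for the others. At a series node $\nu$ we have $g_\nu=\sum_{\nu'}g_{\nu'}$, where $\nu'$ ranges over the children. At a choice node,
\[
G_\nu=\max_{\nu'}\,(G_{\nu'}-b_{\nu'}),\qquad\text{where } b_{\nu'}=\frac{\val_\nu(C)-\val_{\nu'}(C)}{|I_\nu|}.
\]
The numbers $b_{\nu'}$ do not depend on $y$, and the smallest of them is $0$.

Fix $\beta=\eta/(2(h+1)h^h)$. For $t=h,h-1,\dots,0$ we construct a label set $\Theta_t$, and functions $D_\nu:I_\nu\times\Theta_t\to[0,1]$ for the nodes of depth $t$. These do not depend on $y$. They have the property that every candidate $y$ has a labelling $\theta_t:[0,1)\to\Theta_t$ with
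\begin{equation}\label{eq:levels}
e_t:=\sum_{\nu\text{ of depth }t}\int_{I_\nu}\bigl|D_\nu(z,\theta_t(z))-G_\nu(y)\bigr|\,dz\le(h+1-t)\beta M .
\end{equation}

Start with a singleton $\Theta_{h+1}$ and $e_{h+1}=0$. At depth $t$, label $z$ by $\theta_{t+1}(z)$ together with a bit that says whether the position covering $z$ belongs to $y$. For each node $\nu$ of depth $t$, define a query with interval $I_\nu$ and the following function $H_\nu$ of the point and its label.
\begin{itemize}
\item At a leaf, $H_\nu$ is the bit if $z$ lies in the interval of the leaf's position, and $0$ otherwise.
\item At a series node, $H_\nu=D_{\nu'}$ for the child $\nu'$ whose domain contains $z$. If there are no children, $H_\nu=0$.
\item At a choice node, $H_\nu=\max_{\nu'}(D_{\nu'}-b_{\nu'})$.
\end{itemize}
In each case $H_\nu$ takes values in $[0,1]$, and its average $a_\nu$ over $I_\nu$ satisfies
\[
|I_\nu|\cdot|a_\nu-G_\nu(y)|\le\sum_{\nu'}\int_{I_{\nu'}}\bigl|D_{\nu'}(z,\theta_{t+1}(z))-G_{\nu'}(y)\bigr|\,dz .
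\]
Lemma~\ref{lem:compress} supplies $\Theta_t$ and the functions $D_\nu$, with $e_t\le e_{t+1}+\beta M$. This proves~\eqref{eq:levels}. It also shows that $\ln|\Theta_0|=O_{h,\eta}\bigl((\ln 2k)^{h+1}\bigr)$.

The roots have domain $[0,1)$, and $e_0\le\eta k/2$. So every candidate $y$ satisfies
\[
\sum_i\xi_i\,g_{\nu_i}(y)\le\frac{\eta k}{2}+\int_0^1\max_{\vartheta\in\Theta_0}\sum_i\xi_iD_{\nu_i}(z,\vartheta)\,dz .
\]
For any $N$ vectors $v\in[0,1]^k$, Massart's lemma states that $\E\max_v\sum_i\xi_iv_i\le\sqrt{2k\ln N}$; see~\cite[Chapter 26]{SB14}. The integral thus has expectation at most $\sqrt{2k\ln|\Theta_0|}$, which is below $\eta k/2$ for large $k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:general}]
Put $F_y(\pi)=\lcs(y,\pi)-\lcs(C,\pi)$. The quantity $\cost(y,P)-\cost(y,Q)$ is the sum of two terms. One is $\cost(C,P)-\cost(C,Q)$, which has mean zero and does not depend on $y$. The other is the average of $F_y$ on $Q$ minus its average on $P$. By the symmetrization inequality~\cite[Chapter 26]{SB14}, the expectation in the lemma is at most
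\begin{equation}\label{eq:symm}
\frac2k\,\E_{Q}\,\E_\xi\max_y\sum_{i=1}^k\xi_iF_y(\sigma_i).
\end{equation}

Fix $Q$ and $i$. Regard a position $z$ of $Z$ with symbol $a$ as the item $(\sigma_i^{-1}(a),z)\in\mathbb R^2$. Intersecting $C$ with an optimal common subsequence of $\rho_1$ and $\sigma_i$ gives a spine $K_i$. The weight $\Delta_i$ outside it is at most $\mu+\dist(\rho_1,\sigma_i)$. Apply Lemma~\ref{lem:relative} with accuracy $\eta/6$, and delete all leaves whose columns are not full. We obtain an increasing $h$-bounded formula with root $\nu_i$, where $h$ depends only on $\eta$.

Every selection spells a subsequence of $\sigma_i$, so $\val_{\nu_i}(y)\le\lcs(y,\sigma_i)$. Every candidate $y$ contains $K_i$. Hence an optimal common subsequence of $y$ and $\sigma_i$, viewed as an alignment of full columns, has deficit at most $\Delta_i$. Lemma~\ref{lem:relative} now gives $\val_{\nu_i}(y)\ge\lcs(y,\sigma_i)-\eta\Delta_i/3$. As $C$ is itself a candidate,
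\[
\bigl|F_y(\sigma_i)-\bigl(\val_{\nu_i}(y)-\val_{\nu_i}(C)\bigr)\bigr|\le\eta\Delta_i/3 .
\]
Choose $k$ by Lemma~\ref{lem:rademacher} with accuracy $\eta/6$. Then~\eqref{eq:symm} is at most $\frac13\eta\mu+\frac23\eta\bigl(\mu+\cost(\rho_1,P)\bigr)$.
\end{proof}

\subsection{Analysis of the Rounding step}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Let $M_a$ be the largest value of a selected leaf of the symbol $a$, or $0$ if there is none. For each $i\in[k]$, the retained leaves with $i$ in their support form a common subsequence of $y$ and $\sigma_i$. Hence $\cost(y,Q)\le\sum_aw(a)(1-M_a)$, and it suffices to show that
\[
1-\E[M_a]\le\tfrac54\bigl(1-R_a(\varphi)\bigr)\qquad\text{for every }a.
\]

Fix $a$ and numbers $\psi_\ell$ that attain $R_a(\varphi)$. \emph{Activate} each selected leaf $\ell$ of $a$ independently with probability $\psi_\ell/\varphi_\ell$, which is at most $1$ by~\eqref{eq:lp}. Consider a node $\nu$ with $\varphi_\nu>0$, and condition on $\nu$ being kept. With $\ell$ ranging over the leaves of $a$ in the subtree of $\nu$, put
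\[
p=\sum_\ell\psi_\ell/\varphi_\nu\le1,\qquad R=\sum_\ell s_\ell\psi_\ell/\varphi_\nu .
\]
Let $M$ be the largest value of an active leaf in the subtree, or $0$ if there is none. Let $c$ be the largest total value of the leaves of $a$ in a selection of the subtree. Then $M\le c$. Also $\Pr[M>0]\le p$, since $p$ is the expected number of active leaves. We claim that
\begin{equation}\label{eq:invariant}
R-\E[M]\le(pc-R)/4 .
\end{equation}

At a leaf or a childless node, both sides are zero. At a choice node, each of $p$, $R$ and $\E[M]$ is the average of the corresponding quantities of the children, with the same probabilities. The value of $c$ is the largest among the children. So~\eqref{eq:invariant} is preserved.

At a series node, add the children one at a time. When two parts are combined, the quantities $p$, $R$ and $c$ add up, and $M=M_1+M_2-\min(M_1,M_2)$ with $M_1$ and $M_2$ independent. Since $p_1+p_2\le1$,
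\[
\E[\min(M_1,M_2)]\le p_1p_2\min(c_1,c_2)\le\frac{p_1+p_2}{4}\min(c_1,c_2)\le\frac{p_1c_2+p_2c_1}{4}.
\]
Adding this to~\eqref{eq:invariant} for the two parts gives~\eqref{eq:invariant} for their union.

At the root, $R=R_a(\varphi)$ and $M\le M_a$. Moreover $c\le1$ by~\eqref{eq:capacity}. Thus $1-\E[M_a]\le(1-R)+(1-R)/4$.
\end{proof}

\begin{remark}
For general formulas satisfying~\eqref{eq:capacity}, this linear program cannot give a better factor. Put two choice nodes in series, each with two options. For each of the four ways to pick one option at each node, create a unit-weight symbol with a leaf of value $1/2$ in both of these options. The uniform flow has $\LP$ value $2$. Every selection misses one symbol and has $\sum_a(1-M_a)=5/2$.
\end{remark}

\section{MPC Implementation}\label{sec:mpc}

In this section the weights are at most $n^{O(1)}$, and all constants may also depend on $\delta$. We may assume that $\delta<1$ and that $n$ exceeds any given constant.

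A formula is stored as a distributed list of nodes, each with its address in the tree. An address takes $O(1)$ words. Sorting the addresses orders the leaves. A bottom-up or top-down pass takes $O(1)$ rounds because the depth is constant.

\subsection{Finding a spine in MPC}

The following test is a weighted form of the monotonicity tests in~\cite{EKK00,ACCL07}. Intersecting its outputs implements $\Spine$.

\begin{lemma}\label{lem:spine}
Given permutations $\rho$ and $\pi$, a common subsequence of weight at least $W-41\dist(\rho,\pi)$ can be found in $O(1)$ rounds and $\widetilde O(n)$ total space.
\end{lemma}

\begin{proof}
Lay out the symbols on $[0,W)$ in the order of $\rho$, giving $a$ an interval of length $w(a)$ with midpoint $z_a$. Let $p(z)$ be the position in $\pi$ of the symbol that covers $z$. For each dyadic interval $I\subseteq[0,W)$ of length at least $1/4$, let $m_I$ be a median of $p$ on $I$. Discard $a$ if there is such an $I$, within distance $4|I|$ of $z_a$, that
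\begin{itemize}
\item lies to the right of $z_a$ and has $m_I<p(z_a)$, or
\item lies to the left of $z_a$ and has $m_I>p(z_a)$.
\end{itemize}

Suppose that $a$ and $b$ survive and $z_a<z_b$. A longest dyadic interval $I$ between the two midpoints has $4|I|>z_b-z_a\ge1$. Hence $p(z_a)\le m_I\le p(z_b)$. So the survivors form a common subsequence.

Fix an optimal common subsequence $A$, and let $a\in A$ be discarded because of $I$. At least half of $I$ is covered by symbols that are inverted with $a$, and these lie outside $A$. In particular, $I$ reaches beyond the interval of $a$. So $I$ and the interval of $a$ lie in a common interval of length at most $10|I|$, in which the symbols outside $A$ have density at least $1/20$. A minimal family of such intervals with the same union covers each point at most twice. The discarded part of $A$ therefore weighs at most $40\dist(\rho,\pi)$.

Each symbol tests $O(\log n)$ intervals. A tested interval either lies inside one symbol, or contains an endpoint of every symbol that it meets. So the medians can be computed from $O(n\log n)$ records by sorting, prefix sums and predecessor search.
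\end{proof}

\subsection{Building the formulas in MPC}

\begin{lemma}\label{lem:mpcformula}
Fix $d$, $\eta$ and $\tau$. Let $V$ be a set of $O(n)$ columns whose coordinates are points, and suppose that in each coordinate at most $\tau$ columns share a value. A formula as in Lemma~\ref{lem:formula}, with $h$ depending also on $\tau$ and $\delta$, can be computed in $O(1)$ rounds and $O(|V|)$ total space.
\end{lemma}

\begin{proof}
Let $N=|V|$ and $B=\lfloor n^{\delta/2}\rfloor$. If $N\le B^2$, run Lemma~\ref{lem:formula} on one machine. Otherwise let $q$ be a large constant. Give each column the \emph{mass}
\[
\frac{w(v)}{2w(V)}+\frac1{2N},
\]
so that the total mass is $1$.

\textbf{Slabs and cells.}
In each coordinate, sort the values. A value at which the cumulative mass reaches or passes a new multiple of $1/B$ forms a \emph{slab} by itself. The maximal runs of the other values form the remaining slabs. There are at most $3B$ slabs in each coordinate. Each is a single value or has mass at most $1/B$, so each holds at most $2N/B$ columns.

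A \emph{cell} consists of all columns with a given support and given slabs. Discard the cells of mass less than $1/(qB)$. An alignment meets at most $3dB$ cells of each support, so it loses mass at most $3d\,2^d/q$. Each slab now meets at most $q+\tau$ cells.

\textbf{Packets.}
Call two cells \emph{adjacent} if their supports intersect. A \emph{packet} is a connected set of cells that lies within $q$ consecutive slabs in every coordinate. Adjacent cells of a packet are within $q$ slabs of each other in a shared coordinate, and any two of its cells are joined by a path of length at most $2^d$. So each cell belongs to $O(1)$ packets. Hence there are $O(B)$ packets, of total mass $O(1)$, and one machine can list them.

Regard a packet as a column. Its weight is its mass, its support is the union of the supports of its cells, and its intervals are its ranges of slab numbers. Apply Lemma~\ref{lem:formula} to the packets, with an accuracy that makes the loss at most $1/q$. Then replace each leaf by a formula for the columns in its packet, built recursively. The result is sound.

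A packet has at most $2dqN/B\le N/\sqrt B$ columns. So the recursion has $O(1/\delta)$ levels, a bound that does not depend on $q$. Each level enlarges the total size by a constant factor. All instances on a level are processed in parallel, with small instances sharing a machine.

\textbf{The loss.}
Let $X$ be an alignment in the remaining cells. Cut it greedily into maximal stretches that lie within $q$ consecutive slabs in every coordinate. Each stretch but the last, extended by the next column, advances by at least $q$ slabs in some coordinate. These advances do not overlap, so there are at most $3dB/q+1\le4dB/q$ stretches.

Remove from $X$ the columns in slabs that are used by two different stretches. There are at most $d$ such slabs per stretch. Each of them contains two distinct values and thus has mass at most $1/B$. So this loses mass at most $4d^2/q$.

Split the cells that each stretch still uses into connected components. These are packets, and listing them stretch by stretch gives an alignment of packets. Some selection contains all of them except mass $1/q$.

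So the current level loses weight $O_d(1/q)\,w(V)$. The packets of an alignment are disjoint, so each further level loses no more than this. Taking $q$ large completes the proof.
\end{proof}

The core in Lemma~\ref{lem:relative} is also easy to compute in parallel. The masses of the gaps are found by predecessor search and aggregation. For a range $[g,g']$, mass minus $\eta$ times weight is a prefix sum at $g'$ minus a prefix sum at $g$. So a prefix minimum and a suffix maximum decide whether an item lies in a heavy range.

Each symbol occurs $O(1)$ times in $Z$, so the hypothesis of Lemma~\ref{lem:mpcformula} holds in both Step 1 and Step 2. These steps therefore take $O(1)$ rounds and $\widetilde O(n)$ space. The constant $h_1$ now depends on $\delta$, which does not affect the proof of Proposition~\ref{prop:expect}.

\subsection{Solving the linear program in MPC}

\begin{lemma}\label{lem:mpclp}
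The flow required in Step 3 can be found in $O(1)$ rounds and $O(n)$ total space.
\end{lemma}

\begin{proof}
We have $R_a=1$ for the symbols in the core of the formula from Step 2, and $R_a=0$ for the symbols without leaves. The remaining symbols weigh at most $h\Delta'$, and all sums over $a$ below range over them.

For such a symbol $a$, let $N_a$ be the set of nodes on the paths from the root to its leaves. Then $|N_a|\le H$ for a constant $H$. By linear programming duality, and since $s_\ell\le1$,
\[
R_a(\varphi)=\min_{\lambda\in\Lambda_a}\langle\lambda,\varphi\rangle,\qquad
\Lambda_a=\Bigl\{\lambda\in[0,1]^{N_a}:\sum_{\nu\text{ on the path to }\ell}\lambda_\nu\ge s_\ell\text{ for each leaf }\ell\text{ of }a\Bigr\}.
\]

Run $T$ iterations. In iteration $t$, each symbol proposes a point $\lambda_a^t\in\Lambda_a$. A bottom-up pass and a top-down pass find a $0/1$ flow $\varphi^t$ that maximizes $\sum_aw(a)\langle\lambda_a^t,\varphi\rangle$ over all flows. Each symbol then takes a projected gradient step of size $T^{-1/2}$ for the loss $\lambda\mapsto\langle\lambda,\varphi^t\rangle$.

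The diameter of $\Lambda_a$ and the norms of the gradients are at most $\sqrt H$. The regret bound for online gradient descent~\cite{Zin03} then gives
\[
\sum_t\langle\lambda_a^t,\varphi^t\rangle\le\min_{\lambda\in\Lambda_a}\sum_t\langle\lambda,\varphi^t\rangle+H\sqrt T .
\]
Let $\bar\varphi$ be the average of the $\varphi^t$. For every flow $\varphi$,
\[
\sum_aw(a)R_a(\bar\varphi)+\frac{Hh\Delta'}{\sqrt T}\ \ge\ \frac1T\sum_t\sum_aw(a)\langle\lambda_a^t,\varphi^t\rangle\ \ge\ \sum_aw(a)R_a(\varphi).
\]
So a constant $T\ge(Hh/\eta_2)^2$ suffices. If $T$ is a perfect square, then all the $\lambda_a^t$ are rational vectors of constant size.
\end{proof}

\subsection{Implementing the complete algorithm in MPC}

\begin{proof}[Proof of Theorem~\ref{thm:mpc}]
The selection in Step 3 is drawn by one top-down pass, and the rest of Steps 3 and 4 is sorting and aggregation. So one run takes $O(1)$ rounds and $\widetilde O(n)$ space. Perform $O(\eps^{-1}\log n)$ runs in parallel. By Proposition~\ref{prop:expect} and Markov's inequality, the best output $y^\circ$ has cost at most $(5/4+5\eps)\opt$ with high probability. It remains to pick an output that is almost as good. We use a variant of Indyk's sampling method~\cite{Indyk99} that tolerates approximate distances.

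Given two permutations, apply Lemma~\ref{lem:relative} in dimension $2$, with the spine from Lemma~\ref{lem:spine} and accuracy $\eps/42$. Keep only the full columns, and compute the largest weight of a selection. Subtracting it from $W$ gives an estimate $\widehat\dist$ with
\[
\dist\le\widehat\dist\le(1+\eps)\dist,
\]
in $O(1)$ rounds and $\widetilde O(n)$ space.

Sample $O(\eps^{-2}\log n)$ further inputs $\pi$. For outputs $y,y'$ with costs $c,c'$ on $P$, put $b=\widehat\dist(y,y')$, so that $b\le2(c+c')$. Let $\Gamma(y,y')$ be the sample average of $\widehat\dist(y,\pi)-\widehat\dist(y',\pi)$, with each term clipped to $[-b,b]$.

The true difference $\dist(y,\pi)-\dist(y',\pi)$ lies in $[-b,b]$. So each clipped term has expectation within $\eps(c+c')$ of $c-c'$. By Hoeffding's inequality, with high probability all pairs satisfy
\[
|\Gamma(y,y')-(c-c')|\le2\eps(c+c').
\]

Return an output $y$ that minimizes $\max_{y'}\Gamma(y,y')$. For $y^\circ$, with cost $c^\circ$, this maximum is at most $4\eps c^\circ$. Hence $\Gamma(y,y^\circ)\le4\eps c^\circ$, which gives $(1-2\eps)\cost(y,P)\le(1+6\eps)c^\circ$. We computed $O(\log^2n)$ distance estimates in parallel, so the total space is $\widetilde O(n)$. Rescaling $\eps$ finishes the proof.
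\end{proof}

\section{Hardness of Approximation}\label{sec:hard}

We use the following theorem of H\aa stad~\cite{Hastad01}. Consider systems of equations $x_ux_vx_w=b$ over $\{\pm1\}$, each with three distinct variables. For every $\gamma>0$, it is NP-hard to distinguish systems in which a $1-\gamma$ fraction of the equations can be satisfied from systems in which at most a $1/2+\gamma$ fraction can. We first derive a tripartite form of its standard consequence for 3SAT.

\begin{lemma}\label{lem:sat}
Consider 3CNF formulas whose variables are partitioned into $X_1,X_2,X_3$, in which the $t$-th literal of every clause is on a variable of $X_t$, and in which every variable occurs with both signs. For every $\gamma>0$, it is NP-hard to distinguish formulas in which a $1-\gamma$ fraction of the clauses can be satisfied from formulas in which at most a $7/8+2\gamma$ fraction can.
\end{lemma}

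\begin{proof}
Make three copies of the variables of a system. Replace each equation by six, one for each way to distribute its variables over the three copies. This preserves the first case.

Let $p(x)$ be the average of $b\,x_ux_vx_w$ over the old equations, and let $T(x,y,z)$ be the corresponding average over the new ones. Then $T$ is a symmetric trilinear form and $T(x,x,x)=p(x)$. In the second case $p\le2\gamma$ on sign vectors. Since $p$ is odd and multilinear, $|p|\le2\gamma$ on the whole cube. For sign vectors $x,y,z$, polarization gives
\[
T(x,y,z)=\frac1{48}\sum_{\xi\in\{\pm1\}^3}\xi_1\xi_2\xi_3\;p(\xi_1x+\xi_2y+\xi_3z)\le\frac{8\cdot27\cdot2\gamma}{48}=9\gamma .
\]
So at most a $1/2+9\gamma/2$ fraction of the new equations can be satisfied.

Finally, replace each equation by the four clauses that forbid its violating assignments. A satisfied equation satisfies all four clauses, and a violated equation satisfies three.
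\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
\textbf{Construction.}
Take a formula as in Lemma~\ref{lem:sat} and a large constant $g$. The symbols are the tuples $(c,i_1,i_2,i_3,z)$, where $c$ is a clause, each $i_t\in[g]^g$ is a string of $g$ digits, and $z\in[g]^2$. Let $<_1,<_2,<_3$ order $[g]^2$ lexicographically by $(z_1,z_2)$, by $(z_1,-z_2)$ and by $(-z_1,z_2)$, respectively. Any two of these orders have no common subsequence longer than $g$.

There are $3g$ inputs $\pi_{t,j}$, with $t\in\{1,2,3\}$ and $0\le j<g$. The permutation $\pi_{t,j}$ sorts the symbols lexicographically by the following keys:
\begin{enumerate}
\item the variable of the $t$-th literal of $c$;
\item the first $j$ digits of $i_t$;
\item the sign of that literal, positive first;
\item the remaining digits of $i_t$;
\item the tuple $(c,i_1,i_2,i_3)$, in a fixed order;
\item $z$, in the order $<_t$.
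\end{enumerate}
Let $n$ be the number of symbols. It is linear in the number of clauses.

\textbf{Completeness.}
Given an assignment, allot each satisfied clause to an index $t$ for which its $t$-th literal is true. Among the clauses allotted to $t$, each variable of $X_t$ occurs with only one sign. So their symbols appear in the same order in all of $\pi_{t,0},\dots,\pi_{t,g-1}$. Concatenate these three sequences. Each of their symbols is matched in a third of the inputs, so
\[
\opt\le n\Bigl(1-\frac{1-\gamma}{3}\Bigr).
\]

\textbf{Soundness.}
Let $x$ be any permutation, and let $A_{t,j}$ be a longest common subsequence of $x$ and $\pi_{t,j}$. Let $s_t(a)$ be the fraction of the indices $j$ with $a\in A_{t,j}$. For a uniformly random symbol $a$,
\[
\cost(x,P)=n\Bigl(1-\tfrac13\,\E_a\bigl[s_1(a)+s_2(a)+s_3(a)\bigr]\Bigr).
\]

For $t\ne t'$, the set $A_{t,j}\cap A_{t',j'}$ is a common subsequence of $\pi_{t,j}$ and $\pi_{t',j'}$. It therefore contains at most $g$ of the $g^2$ symbols with any given $(c,i_1,i_2,i_3)$. Hence $\E_a[s_ts_{t'}]\le1/g$, and so $\E_a[\min(s_t,s_{t'})]\le g^{-1/2}$. It follows that
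\begin{equation}\label{eq:maxs}
\E_a[s_1+s_2+s_3]\le\E_a\bigl[\max_ts_t\bigr]+3g^{-1/2}.
\end{equation}

Fix a variable $v\in X_t$. For $i\in[g]^g$ and each sign, consider the symbols with $i_t=i$ whose $t$-th literal is $v$ with that sign. Let $a_i^\pm$ be one of them with the largest $s_t$, and put $p^\pm(v,i)=s_t(a_i^\pm)$. Call $i$ \emph{double} for $j$ if both $a_i^+$ and $a_i^-$ are in $A_{t,j}$. Let $e(v,i)$ be the fraction of the indices $j$ for which $i$ is double. Then
\begin{equation}\label{eq:excess}
p^+(v,i)+p^-(v,i)\le1+e(v,i).
\end{equation}

Let $j<j'$. Suppose that $i$ and $i'$ are double for both $j$ and $j'$, and that they agree in their first $j$ digits. If digit $j+1$ were smaller in $i$ than in $i'$, then $a_{i'}^+$ would precede $a_i^-$ in $\pi_{t,j}$ and follow it in $\pi_{t,j'}$. This is impossible, since both orders agree with $x$ on this pair. So $i$ and $i'$ also agree in digit $j+1$. Hence at most a $1/g$ fraction of all $i$ are double for both $j$ and $j'$. Including the pairs with $j=j'$, we get $\E_i[e(v,i)^2]\le2/g$, and thus $\E_i[e(v,i)]\le\sqrt{2/g}$.

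Now define a random assignment. Independently for each variable $v$, pick a uniform $i(v)\in[g]^g$ and set $v$ to true with probability $p^+(v,i(v))$. Let $c$ be a clause with variables $v_1,v_2,v_3$, and condition on $i(v_t)=i_t$ for $t=1,2,3$. By~\eqref{eq:excess}, for every symbol $a=(c,i_1,i_2,i_3,z)$, the $t$-th literal of $c$ is true with probability at least $s_t(a)-e(v_t,i_t)$. So $c$ is satisfied with probability at least $\max_ts_t(a)-\sum_te(v_t,i_t)$.

In the second case of Lemma~\ref{lem:sat}, averaging over $a$ gives $\E_a[\max_ts_t]\le7/8+2\gamma+3\sqrt{2/g}$. Together with~\eqref{eq:maxs}, this yields
\[
\opt\ge n\Bigl(1-\frac{7/8+2\gamma+8g^{-1/2}}{3}\Bigr).
\]
As $\gamma\to0$ and $g\to\infty$, the ratio of the bounds in the two cases tends to $\frac{17/24}{2/3}=\frac{17}{16}$.
\end{proof}

\end{document}
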